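\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\mS}{\mathcal{S}}
\newcommand{\mB}{\mathcal{B}}
\newcommand{\mR}{\mathcal{R}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\bi}{\mathbf{i}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ox}{\overline{x}}
\newcommand{\oy}{\overline{y}}
\newcommand{\oz}{\overline{z}}
\newcommand{\tF}{\widetilde{F}}
\newcommand{\tG}{\widetilde{G}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

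\title{Non-Holonomic Counting Sequences of Short Step Walks in an Orthant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Short step walks in $\N^d$ whose step set is symmetric over all but one axis are counted by diagonals of rational functions, so their counting sequences are P-recursive. We determine how far this property extends in two large families of models. For step sets symmetric over all but \emph{two} axes, in any dimension $d\ge3$, we prove that the number of excursions is P-recursive if and only if the group of the model is finite. The same equivalence holds for the total number of walks in a range of drifts that includes zero. For step sets with no symmetry, we give explicit inequalities on the weights under which an infinite group for one planar projection forces the total number of walks to be non-P-recursive. Neither result needs an irrational critical exponent, and the second applies to models that stay in the orthant with positive probability. Both follow from an exact formula for the monodromy of a planar kernel equation in the length variable.
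\end{abstract}

A basic question about a counting sequence is whether it is \emph{P-recursive}, meaning that it satisfies a linear recurrence with polynomial coefficients or, equivalently, that its generating function is \emph{D-finite}. For walks confined to an orthant the answer decides which tools are available. Melczer and Mishna~\cite{MM16}, Melczer and Wilson~\cite{MW19}, and Kroitor and Melczer~\cite{KM24} found the asymptotics of all short step models with at most one asymmetric axis by applying analytic combinatorics in several variables (ACSV) to rational diagonals. Diagonals are D-finite, so this approach can reach another model only if its counting sequence is P-recursive.

Since the work of Bousquet-M\'elou and Mishna~\cite{BMM10} in the quadrant, and of Bostan, Bousquet-M\'elou, Kauers and Melczer~\cite{BBKM16} in the octant, the expected obstruction has been the infinitude of a certain group. It is much harder to detect this obstruction in a single sequence than in the series that also records the endpoint of a walk, because a specialization of a non-D-finite series can be D-finite. In this paper we detect it by continuing the univariate generating function repeatedly around one of its singularities.

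\section{Models Beyond the Mostly Symmetric Case}

Let $\mS\subset\{-1,0,1\}^d\setminus\{\mathbf 0\}$ be a step set with positive real weights $w_\bi$. We name the variables $(z_1,\dots,z_d)=(x,y,\bz)$, write $\oz=1/z$, and set
\[ S(x,y,\bz)=\sum_{\bi\in\mS}w_\bi\, z_1^{i_1}\cdots z_d^{i_d}. \]
Let $s_n$ be the total weight of the walks of length $n$ that start at the origin and stay in $\N^d$, and let $e_n$ be the weight of the \emph{excursions}, which are the walks among these that end at the origin. The \emph{complete generating function} counts the walks by length and endpoint. The step set is \emph{symmetric over the $k$th axis} if $S$ is invariant under $z_k\mapsto\oz_k$. The \emph{group} of $S$ is generated by the birational involutions
\[ \varphi_k:\ z_k\longmapsto \oz_k\,\frac{[z_k^{-1}]S}{[z_k]S}\qquad(1\le k\le d), \]
each of which leaves the other variables unchanged.

The \emph{planar projection} of the model is $P(x,y)=S(x,y,\one)$. Throughout the paper we assume:
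\begin{equation}
\text{the exponents of $P$ generate $\Z^2$ and lie in no closed half-plane bounded by a line through $\mathbf 0$.}
\tag{A}\label{A}
\end{equation}
Then $P$ has a unique minimizer $(x_*,y_*)$ on $(0,\infty)^2$, and we put $\rho=P(x_*,y_*)$. A model with zero drift has $x_*=y_*=1$.

In the plane, the nature of the complete generating function is known.

\begin{theorem}[{Dreyfus, Elvey Price and Raschel~\cite{DER24}, extending~\cite{BMM10,KR12}}]
For a weighted model with $d=2$ satisfying~\eqref{A}, the complete generating function is D-finite if and only if the group is finite.
\end{theorem}

For individual sequences, the standard method combines the asymptotics of Denisov and Wachtel~\cite{DW15} with the following consequence of the theory of G-functions.

\begin{theorem}[{Exponent Criterion~\cite[Theorem 3]{BRS14}}]\label{thm:exp}
If a P-recursive integer sequence is asymptotic to $C\lambda^nn^{\gamma}$, with $C,\lambda\ne0$, then $\gamma$ is rational.
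\end{theorem}

Bostan, Raschel and Salvy~\cite{BRS14} used this criterion for quadrant excursions. It was then applied to octant models that reduce to the plane~\cite{DHW16} and to Hadamard models~\cite{BPRT20}. Melczer and Wilson~\cite[Theorem 3.8]{MW19} exhibited non-D-finite models with two asymmetric axes in every dimension.

The criterion has three limitations. First, many models with an infinite group have rational exponents. Second, when $d\ge3$ the exponent is usually given by an eigenvalue of a spherical simplex whose arithmetic nature is unknown~\cite{BPRT20,HJR21}. Third, when the drift points into the orthant one has $s_n\sim C\,S(\one)^n$, and the leading term carries no information. In this last regime, the general result known to us is that the generating function is not rational~\cite{GR22}.

\subsection{Our Results}

Our first theorem classifies the models that come next after the mostly symmetric ones.

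\begin{theorem}\label{thm:sym}
Let $d\ge3$. Suppose that $\mS$ generates $\Z^d$, satisfies~\eqref{A}, and is symmetric over the axes $3,\dots,d$. The following are equivalent:
\begin{enumerate}
\item[(i)] the group of $S$ is finite;
\item[(ii)] the complete generating function is D-finite;
\item[(iii)] the sequence $(e_n)$ is P-recursive.
\end{enumerate}
If $x_*\ge1$ and $y_*\ge1$, in particular if the drift is zero, they are also equivalent to:
\begin{enumerate}
\item[(iv)] the sequence $(s_n)$ is P-recursive.
\end{enumerate}
\end{theorem}

The second theorem assumes no symmetry and allows the projection to have any drift. Let $x_0$ minimize $P(x,1)$ and let $y_0$ minimize $P(1,y)$ on $(0,\infty)$. The \emph{test points} are $(x_*,y_*)$ and $(1,1)$, together with $(1,y_0)$ if $x_*<1$, and $(x_0,1)$ if $y_*<1$. We call a coordinate $l\ge3$ \emph{fast} if, for each test point $(x',y')$, there are $x\ge x'$, $y\ge y'$ and $0<z_l<1$ such that
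\begin{equation}\label{eq:fast}
S(x,y,1,\dots,1,z_l,1,\dots,1)<\rho .
\end{equation}

\begin{theorem}\label{thm:fast}
Let $d\ge2$. Suppose that $\mS$ satisfies~\eqref{A}, that the coordinates $3,\dots,d$ are fast, and that some walk in $\N^d$ leads from the origin to a point with positive coordinates. If the group of the projection $P$ is infinite, then $(s_n)$ is not P-recursive.
\end{theorem}

\begin{rem}\label{rem:fast}
The hypothesis is simplest in two cases. If $x_*,y_*\ge1$, then $l$ is fast exactly when $\partial S/\partial z_l>0$ at $(x_*,y_*,\one)$. If $x_*,y_*,x_0,y_0\le1$, then $l$ is fast as soon as
\[ \sqrt{n_+}-\sqrt{n_-}>\sqrt{S(\one)-\rho}, \]
where $n_\pm$ is the total weight of the steps with $l$th coordinate $\pm1$.
\end{rem}

\begin{rem}
For $d=2$ there is nothing to check beyond~\eqref{A}. Theorem~\ref{thm:fast} then covers the 51 nonsingular unweighted quadrant models with infinite group, for which the question was raised in~\cite[Section 8.4]{BBR21}. See~\cite{MPP26} for recent work on that planar problem. Our concern here is $d\ge3$, and Table~\ref{tab} summarizes the situation.
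\end{rem}

\begin{table}[ht]
\centering
\begin{tabular}{|llll|}
\hline
Step set & Sequence & P-recursive & Covered by\\ \hline
at most one asymmetric axis & $s_n$ & always & \cite{MM16,MW19}\\
two asymmetric axes & $e_n$ & iff the group is finite & Theorem~\ref{thm:sym}\\
two asymmetric axes, $x_*,y_*\ge1$ & $s_n$ & iff the group is finite & Theorem~\ref{thm:sym}\\
coordinates $3,\dots,d$ fast & $s_n$ & only if the group of $P$ is finite & Theorem~\ref{thm:fast}\\
\hline
\end{tabular}
\caption{Counting sequences of short step models in $\N^d$.}\label{tab}
\end{table}

Section~\ref{sec:idea} describes the method and gives examples. Section~\ref{sec:mono} proves the monodromy formula, and Section~\ref{sec:proofs} deduces both theorems from it.

\section{Monodromy and Lattice Path Enumeration}\label{sec:idea}

In both families the problem reduces to a kernel equation in $x$ and $y$. Symmetric coordinates become parameters in the weights, over which one integrates. Fast coordinates become an unknown but analytic source term. The equation has a singularity at $t=1/\rho$, and its local expansion there involves powers $(1-\rho t)^{\alpha}$ in which $\alpha$ is itself an analytic \emph{function} of $t$ and the parameters. This function is constant exactly when the group is finite. On the other hand, the branches of a D-finite function around a point span a finite-dimensional space. The work lies in reaching the singularity, which need not be dominant, and in showing that the variation of $\alpha$ survives the unknown source term and the integration.

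Several ingredients come from earlier work. The uniformization of the kernel curve and its use for analytic continuation go back to Fayolle, Iasnogorodski and Malyshev~\cite{FIM17}; see also~\cite{KR12}. Our Cauchy integral is a version of Raschel's conformal gluing formula~\cite{Ra12}. The link between the group and a constant ratio of periods is used in~\cite{DER24,EHR26}. Elvey Price, Nessmann and Raschel~\cite{ENR23} expanded a quadrant model with infinite group at its critical point and found logarithmic terms, and Zhu~\cite{Zh26} used logarithms of unbounded degree to show that two tableau sequences are not P-recursive.

\subsection{A Model with Two Asymmetric Axes}

To see that a group is infinite we use the fixed point test of~\cite{BMM10}. A critical point of a Laurent polynomial $P$ at which $\varphi_1$ and $\varphi_2$ are regular is fixed by both. The Jacobian of $\varphi_1\varphi_2$ there has trace $4r^2-2$, where $r^2=P_{xy}^2/(P_{xx}P_{yy})$. If $\varphi_1\varphi_2$ has order $n$, this trace is a sum of two $n$th roots of unity.

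\begin{example}
Take the unweighted model in $\N^4$ with the twelve steps
\[ S=x+\ox+y+\oy+(z_3+\oz_3)(xy+\ox\,\oy)+(z_4+\oz_4)(x\oy+\ox y). \]
It has zero drift and uncorrelated coordinates, so $s_n\sim C\,12^nn^{-2}$ by~\cite{DW15}. This is the same order $S(\one)^nn^{-d/2}$ as for the zero drift models of~\cite{KM24}. The planar projection is even symmetric over both axes. However, for fixed $z_3,z_4$ the point $x=y=1$ is critical, with
\[ r=\frac{z_3+\oz_3-z_4-\oz_4}{1+z_3+\oz_3+z_4+\oz_4}. \]
Since $r$ is not constant the group is infinite. By Theorem~\ref{thm:sym}, neither $(s_n)$ nor $(e_n)$ is P-recursive.
\end{example}

\subsection{Models with Positive Drift}

\begin{example}
Consider the unweighted octant models having two steps above $(1,1)$, one step above each of the seven other compass directions, and any subset of the two vertical steps. Up to a constant term, $P=xy+(x+1+\ox)(y+1+\oy)$. Each root $s$ of $2s^4+s^3-s-1$ gives a critical point $(s,s)$, with
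\[ 2r=\frac{2s^4-2s^2+1}{s^2+s+1}. \]
One root has $2$-adic valuation $-1$, and then so does $2r$. Hence $2r$ is not an algebraic integer, and the group of $P$ is infinite.

The positive root gives $x_*=y_*\approx0.880$ and $S(\one)-\rho\approx0.127$, while $x_0=y_0=\sqrt{3/4}$. If $n_+-n_-\ge2$ then $(\sqrt{n_+}-\sqrt{n_-})^2\ge2/11$, so the third coordinate is fast by Remark~\ref{rem:fast}. The step sets are counted according to $n_+-n_-$ by $(z+1+\oz)^8(z+2+\oz)$, and $7076$ of them have $n_+-n_-\ge2$. Each of these reaches the interior of the octant and has $s_n\sim C|\mS|^n$. By Theorem~\ref{thm:fast}, none of their counting sequences is P-recursive.
\end{example}

\section{The Monodromy of the Kernel Equation}\label{sec:mono}

\subsection{Reduction to a Planar Equation}

From now on we replace $S$ by $S(x_*x,y_*y,\bz)/\rho$, so that $P$ has minimum $P(1,1)=1$. This conjugates the group and divides $e_n$ by $\rho^n$. The original $s_n/\rho^n$ becomes the weight of all walks when the endpoint $(i,j,\dots)$ receives the extra factor $a^ib^j$, where
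\[ (a,b)=(1/x_*,1/y_*). \]
Let $W(t)$ and $E(t)$ be the generating functions of the original $s_n/\rho^n$ and $e_n/\rho^n$. The test points become $(1,1)$, $(a,b)$, $(a,y_0)$ if $a>1$, and $(x_0,b)$ if $b>1$, where $y_0$ now minimizes $P(a,y)$ and $x_0$ minimizes $P(x,b)$. We treat two cases together.

\paragraph{The symmetric case.}
Under the hypotheses of Theorem~\ref{thm:sym}, put $m=d-2$ and $c_l=(z_l+\oz_l)/2$. Then $S=P_c(x,y)$, where the coefficients of $P_c$ are polynomials in $c$ with nonnegative coefficients and $P_\one=P$. Let $Q(x,y)=Q(x,y;t,c)$ be the complete generating function of quadrant walks with weights $P_c$. The sine transform diagonalizes the moves in the symmetric coordinates, and gives
\begin{equation}\label{eq:sine}
W=\int_{[0,\pi]^m}Q(a,b;t,\cos\phi)\prod_l\frac{1+\cos\phi_l}{\pi}\,d\phi,\qquad
E=\int_{[0,\pi]^m}Q(0,0;t,\cos\phi)\prod_l\frac{2\sin^2\phi_l}{\pi}\,d\phi .
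\end{equation}
In this case we only need $0<a,b\le1$ or, for excursions, a variable point $(a,b)$ in a small complex neighbourhood of $(0,0)$. We let $\mB$ be the closed unit bidisc.

\paragraph{The fast case.}
Under the hypotheses of Theorem~\ref{thm:fast} there is no parameter $c$, and $P_c$ means $P$. Let $Q(x,y)$ count the walks in $\N^d$ by length and by the first two coordinates of the endpoint, so that $W=Q(a,b)$. We let $\mB$ be the union of the closed bidiscs whose radii are the test points.

\medskip
Appending a step to a walk gives, in both cases,
\begin{equation}\label{eq:kernel}
K(x,y)\,Q(x,y)=f(x,y)-F(x)-G(y),\qquad K=xy(1-tP_c),\quad f=xy(1-H(x,y)).
\end{equation}
Here $F/(xy)$, $G/(xy)$ and $H$ count the walks that first leave the orthant on their last step. The first counts those ending with second coordinate $-1$. The second counts the remaining ones ending with first coordinate $-1$, and $H$ counts all others. In the symmetric case the walks are planar and $H=0$.

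We call $(t,c)=(1,\one)$ the \emph{base point}. \emph{Real parameters} are pairs $(t,c)$ with $0<t<1$ and with each $c_l\le1$ real and close to $1$. For these, $P_c$ has the same support as $P$ and $tP_c(1,1)<1$. The series in~\eqref{eq:kernel} converge absolutely at every positive point where $tP_c<1$, and in particular on the closed unit bidisc. The positive points where $tP_c=1$ form the \emph{oval}. At such a point the weights, multiplied by $tx^{i_1}y^{i_2}$, are the step probabilities of a \emph{tilted walk}, and
\begin{equation}\label{eq:psi}
\psi:=f-F-G=xy\cdot\mathbb{P}(\text{the tilted walk never leaves the orthant}).
\end{equation}

\begin{lemma}\label{lem:source}
In the fast case, $f$ is holomorphic on a neighbourhood of $\mB\times\{|t|\le1\}$, and $\partial S/\partial z_l>0$ at $\one$ for all $l\ge3$.
\end{lemma}

\begin{proof}
A walk counted by $H$ ends with nonnegative first two coordinates and with some coordinate $l\ge3$ equal to $-1$. At a positive point $(x,y)$, the walks with a given $l$ contribute at most $z_l\sum_n|t|^nS(x,y,1,\dots,z_l,\dots,1)^n$. The first claim follows because~\eqref{eq:fast} is strict and $\rho$ is now $1$. By convexity in logarithmic coordinates, the left side of~\eqref{eq:fast} is at least $1+(\partial S/\partial z_l)(\one)\log z_l$. This gives the second claim.
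\end{proof}

\subsection{The Kernel Curve}

At a point of the curve $K=0$, we call $y$ \emph{small} if its modulus is at most that of the other root of $K(x,\cdot)$ in $\mathbb{P}^1$, and similarly for $x$. The uniformization in the next lemma is classical~\cite{FIM17}. We include a proof because we need the inequalities that come with it.

\begin{lemma}\label{lem:curve}
For real parameters, the closure of $K=0$ in $\mathbb{P}^1\times\mathbb{P}^1$ is a smooth curve of genus one. It is uniformized by elliptic functions $x(v),y(v)$ with periods $2\pi$ and $2iT$, where $T>0$, and
\[ x(-v)=x(v),\qquad y(2\theta-v)=y(v) \]
for some $\theta\in(0,\pi)$. The line $\Im v=T$ parametrizes the oval. Moreover:
\begin{enumerate}
\item[(a)] Modulo $2\pi$, the root $y(v)$ is small exactly for $0\le\Re v\le\pi$, and $x(v)$ is small exactly for $\theta-\pi\le\Re v\le\theta$. We have $|x|<1$ on $\Re v=0$ and $|y|<1$ on $\Re v=\theta$.
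\item[(b)] At each point of the strip $\Sigma=\{0\le\Re v\le\theta\}$, either $|x|<1$ or $|y|<1$. If $\theta\le\Re v\le\pi$ and $|x|\le1$, then $|y|<1$. If $\theta-\pi\le\Re v\le0$ and $|y|\le1$, then $|x|<1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $K=-A_-(x)+B(x)y-A_+(x)y^2$, and regard $D_r=B^2-4rA_-A_+$ as a quartic on $\mathbb{P}^1$ for $0\le r\le1$. On $|x|=1$ we have $|B|>|A_-|+|A_+|$, and $B$ has one zero in the unit disc. By Rouch\'e's theorem $D_r$ has two zeros on each side of the unit circle, and
\begin{equation}\label{eq:sep}
\text{when $|x|=1$, one root $y$ has $|y|<1$ and the other has $|y|>1$.}
\end{equation}
The same holds with $x$ and $y$ exchanged.

For $r>0$ the function $(B-2\sqrt{rA_-A_+})/x$ is concave in $\log x$ and positive at $x=1$. By~\eqref{A} it tends to $-\infty$ at $0$ and $\infty$. Thus $D_r$ has a simple positive zero on each side of $1$, so all four of its zeros are real and simple. For $r=1$ call these two zeros $x_2<1<x_3$, and call the others $x_1\in(-1,x_2)$ and $x_4$. The curve is therefore smooth of genus one. On the real projective line, $D_1\le0$ exactly on the two \emph{cuts} $[x_1,x_2]$ and $[x_3,x_4]$.

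A multiple $v$ of $\int_{x_1}^xdx/\sqrt{D_1}$ maps a half-plane onto a rectangle, sending $x_1,x_2,x_3,x_4$ to $0,iT,\pi+iT,\pi$. The cuts lift to the lines $\Re v\in\pi\Z$. The real points of the curve lift to $\Im v\in T\Z$, and the oval lifts to $\Im v=T$. The same construction for $y$ has the same real period and the same real lines, so it produces the coordinate $\pm(v-\theta)$ with $\theta$ real. The two projections of a smooth curve have no common ramification point, so $\theta\notin\pi\Z$. After changing the sign of $v$ if necessary, $0<\theta<\pi$.

If the two roots $y$ have equal modulus then $D_r(x)=0$ for some $r\in[0,1]$. For $r>0$ such an $x$ is real and has $D_1(x)\le0$, so it lies on a cut. The case $r=0$ follows by continuity. Hence $y$ is strictly smaller than the other root throughout one of the strips $0<\Re v<\pi$ and $-\pi<\Re v<0$, and strictly larger throughout the other. The first strip contains $\theta+iT$, where $y$ attains its minimum on the oval, so $y$ is small there. The argument for $x$ is the same, and (a) follows.

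By~\eqref{eq:sep} and (a), no point of $\Sigma\cap\{|x|\ge1,|y|\ge1\}$ has $|x|=1$ or $|y|=1$. This set is therefore open and closed in $\Sigma$. It misses the line $\Re v=0$, so it is empty. In the same way $\{|x|\le1,|y|\ge1\}$ is open and closed in the strip $\theta\le\Re v\le\pi$, and it misses the line $\Re v=\theta$. The last claim is symmetric.
\end{proof}

Put $q=e^{-2T}$, $\delta=e^{iv}+qe^{-iv}$ and $\delta'=e^{i(v-\theta)}+qe^{-i(v-\theta)}$. The \emph{neck} is the region where $e^{iv}$ and $qe^{-iv}$ are both small, together with its translates by $2iT$.

\begin{lemma}\label{lem:node}
The functions $q$ and $\theta$ extend holomorphically to a neighbourhood of the base point, where $\theta$ takes a value $\theta_*\in(0,\pi)$. To first order,
\begin{equation}\label{eq:q}
q=\kappa\Big(1-t+\sum_l\lambda_l(1-c_l)\Big)+\cdots,\qquad \kappa,\lambda_l>0 .
\end{equation}
The functions $x(v)$ and $y(v)$ extend meromorphically. In the neck, $x$ is a holomorphic function of $(\delta,t,c)$ and $y$ is a holomorphic function of $(\delta',t,c)$. At the base point
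\begin{equation}\label{eq:neck}
x=1-\kappa_1\delta+O(\delta^2),\qquad y=1-\kappa_2\delta'+O(\delta'^2),\qquad\kappa_1,\kappa_2>0 .
\end{equation}
Lemma~\ref{lem:curve}(b) and the last sentence of Lemma~\ref{lem:curve}(a) remain true at the base point.
\end{lemma}

\begin{proof}
By~\eqref{A}, the only solution of $P=1$ on the unit torus is $(1,1)$. At the base point we have $|B|\ge|A_-|+|A_+|$ and $B\ne0$ on $|x|=1$, so a zero of $D_1$ on that circle gives a double root $y$ of modulus $1$. Hence $x=1$ is the only such zero. It is exactly double, because the minimum of $P$ is nondegenerate. So $x_1$ and $x_4$ stay simple and off the unit circle, and they are holomorphic in $(t,c)$. Weierstrass preparation applied to $1-t\min_yP_c(x,y)$ shows that $(x_3-x_2)^2$ is holomorphic and has an expansion of the form~\eqref{eq:q}, with $\lambda_l=\partial P_c(1,1)/\partial c_l$ at $c=\one$.

The function
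\[ X(v)=\prod_{n\ge0}\left(\frac{1-q^n\delta+q^{2n+1}}{1+q^n\delta+q^{2n+1}}\right)^{2} \]
is even and elliptic of order two. Its branch values are $0$, $\infty$, and two numbers with product $1$ and sum $2+64q+O(q^2)$. Let $\mathfrak m$ be the M\"obius map sending $x_1,x_4$ to $0,\infty$ and sending $x_2,x_3$ to two numbers near $1$ with product $1$. It depends holomorphically on $(t,c)$. Equating $\mathfrak m(x_2)+\mathfrak m(x_3)$ with the sum above defines a holomorphic function $q$ satisfying~\eqref{eq:q}, and $x(v)=\mathfrak m^{-1}(X(v))$. For real parameters this is the uniformization of Lemma~\ref{lem:curve}. In the same way $y(v)$ is a M\"obius image of $X(v-\theta)$, with the same $q$. This gives~\eqref{eq:neck}.

The value $x(\theta)$ is the double root lying over a simple branch point of $y$, so it is holomorphic with values in $\mathbb{P}^1$. At the base point it differs from $1$, since $x=1$ forces $y=1$. It also differs from $x_1$ and $x_4$, since a singular point of the curve lies over a multiple zero of $D_1$. As $X=-\tan^2(v/2)$ when $q=0$, the implicit function theorem shows that $\theta$ is holomorphic and that $\theta_*\ne0,\pi$.

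Finally, at the base point the closed strips of Lemma~\ref{lem:curve}(a) still carry small roots, \eqref{eq:sep} holds for $x\ne1$, and $x(v),y(v)\ne1$ for finite $v$. So the proof of the remaining claims is unchanged.
\end{proof}

The exponent of Section~\ref{sec:idea} is
\[ \alpha=\pi/\theta,\qquad\text{with value }\alpha_*=\pi/\theta_*>1\text{ at the base point.} \]

\begin{lemma}\label{lem:group}
The involutions $\varphi_1,\varphi_2$ of $P_c$, with $c$ indeterminate, generate a finite group if and only if $\alpha$ is constant. In that case $\alpha$ is rational.
\end{lemma}

\begin{proof}
The map $\varphi_1\varphi_2$ acts on each curve as translation by $\pm2\theta$. The curves with real parameters are Zariski dense, so this map has finite order exactly when $\theta/\pi$ is a rational constant.

It remains to exclude an irrational constant. Take $c=\one$, and let $\Omega(t)$ be the period of $dx/K_y$ along the oval. The translation has elliptic logarithm $\pm(\theta/\pi)\Omega$. It is defined over $\C(t)$, so continuation along a loop in $t$ changes this logarithm by a period. If the loop takes $\Omega$ to $\Omega'$, then $(\theta/\pi)(\Omega'-\Omega)$ is a period, and irrationality forces $\Omega'=\Omega$. But the $j$-invariant is not constant, since $T\to\infty$ as $t\to1$. The monodromy group of such a family has finite index in $\mathrm{SL}_2(\Z)$, so it fixes no nonzero period.
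\end{proof}

\subsection{Analytic Continuation}

By~\eqref{eq:kernel}, the quantity to be continued is
\[ \Phi=F(a)+G(b). \]
We write $f(v)$ for $f(x(v),y(v))$. For real parameters choose $v_a,v_b$ with
\[ x(v_a)=a,\quad 0\le\Re v_a\le\pi,\qquad\qquad y(v_b)=b,\quad\theta-\pi\le\Re v_b\le\theta. \]
To \emph{fold} a point with $\theta-\pi\le\Re v\le\pi$, repeatedly replace $v$ by $2\theta-v$ if $\Re v>\theta$ and by $-v$ if $\Re v<0$. After finitely many moves the point lies in $\Sigma$. By Lemma~\ref{lem:curve}(a), each move keeps one coordinate and replaces the other by the small root. So neither $|x|$ nor $|y|$ ever increases.

On $\Sigma$, let $\tF(v)$ be $F(x(v))$ where $|x|<1$, and $f(v)-G(y(v))$ where $|y|<1$. These regions cover $\Sigma$, and the two values agree on their overlap by~\eqref{eq:kernel}. Define $\tG$ symmetrically. Outside $\Sigma$, set
\begin{equation}\label{eq:fold}
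\tF(v)=f(v)-\tG(2\theta-v)\quad(\theta<\Re v\le\pi),\qquad
\tG(v)=f(v)-\tF(-v)\quad(\theta-\pi\le\Re v<0).
\end{equation}
These definitions make sense provided $f$ is evaluated only at points of $\mB$.

\begin{lemma}\label{lem:fold}
The value $\tF(v_a)$ is defined. If $|a|\le1$, it equals $F(a)$. If $a>1$, it is the analytic continuation of $F(a)$ along the interval $0<t<1$, passing above finitely many branch points. The same holds for $\tG(v_b)$ and $G(b)$.
\end{lemma}

\begin{proof}
Let $|a|\le1$. If $v_a\in\Sigma$ the claim is immediate. Otherwise Lemma~\ref{lem:curve}(b) puts $v_a$, and hence its folds, in the closed unit bidisc. There~\eqref{eq:fold} is just~\eqref{eq:kernel}.

Let $a>1$. The roots of $K(a,\cdot)$ have product $y_0^2$, so $v_a$ and its folds satisfy $|x|\le a$ and $|y|\le y_0$. They therefore lie in $\mB$. Each of the formulas defining $\tF$ and $\tG$ is then holomorphic in $(v,t)$ near the point where it is used. The two formulas for $\tF$ agree near the line $\Re v=\theta$, because $|y|<1$ there, and likewise for $\tG$ near $\Re v=0$. By induction on the number of moves, $\tF$ is holomorphic near $(v_a(t),t)$ for every $t\in(0,1)$.

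The function $v_a(t)$ is analytic except at the finitely many $t$ where $K(a,\cdot)$ has a double root. For non-real $t$ the roots of $P(a,y)=1/t$ have different moduli. So continuation through the upper half-plane follows the small root, and returns $v_a$ to the strip $0\le\Re v\le\pi$. Finally, when $tP(a,1)<1$ all the points used satisfy $|x|\le a$ and $|y|<1$. There the series converge, so $\tF(v_a)=F(a)$ for small $t$.
\end{proof}

We next wind around the base point. By~\eqref{eq:q} we can use $(q,c)$ as local coordinates. For $\Lambda$ large, let $\mR_\Lambda$ be the set of complex $(T,c)$ with
\[ |\Im T|<\Lambda,\qquad |c-\one|<\Lambda|e^{-2T}|,\qquad \Re T\text{ large enough in terms of }\Lambda . \]
It contains all real parameters near the base point. We say that a function is holomorphic \emph{on $\mR$} if it is holomorphic on every $\mR_\Lambda$. Powers of $q$ are defined by $q^s=e^{-2sT}$. The operator
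\[ (Mg)(T,c)=g(T+2\pi i,c) \]
is continuation twice around $q=0$, and we call $g$ \emph{invariant} if $Mg=g$.

If $a\ne1$ then $v_a$ stays out of the neck, and we choose a representative $u_a=v_a$ with bounded imaginary part. If $a=1$ we write $v_a=iT+u_a$. The value of $\delta$ at this point is $\delta_a=2q^{1/2}\cos u_a$. By Lemma~\ref{lem:node} it is a holomorphic function of $(t,c)$ vanishing at the base point, so it is $O(q)$ on $\mR$. Define $u_b$ in the same way, with $\delta_b=2q^{1/2}\cos(\theta-u_b)$ when $b=1$. Then
\begin{equation}\label{eq:u}
u_a=\tfrac\pi2+O(q^{1/2})\quad\text{if }a=1,\qquad\qquad\theta-u_b=\tfrac\pi2+O(q^{1/2})\quad\text{if }b=1 .
\end{equation}
The functions $u_a,u_b$ are holomorphic and invariant on $\mR$, with one harmless exception. If $a$ is the value of $x_1$ at the base point, then $u_a$ is near $0$ and is defined only up to sign, but only even functions of it occur below. (The coincidence $a=x_4$ can occur only in the fast case, and then $u_a$ is holomorphic in $q^{1/2}$.) The same remarks apply to $b$.

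\paragraph{The contour.}
Fix $\theta_0$ close to $\theta_*/2$ and not congruent to $\pm\pi/2$ modulo $\theta_*$. Fix a large $R$, and work first at the base point. By~\eqref{eq:neck}, when $|\Im v|\ge R$ we have $|x|<1$ for $0\le\Re v\le\theta_0$ and $|y|<1$ for $\theta_0\le\Re v\le\theta_*$. In the rectangle $\Sigma\cap\{|\Im v|\le R\}$, the compact sets $\{|x|\ge1\}$ and $\{|y|\ge1\}$ are disjoint. Neither separates $\theta_0-iR$ from $\theta_0+iR$, since one can pass along the left or the right edge. A rectangle is simply connected, so their union does not separate these points either.

Hence a simple arc inside $\Sigma$ joins the two points within $\{|x|<1,|y|<1\}$. We choose it to avoid the folded images of $v_a$ and $v_b$. For parameters in $\mR$, let $\Gamma$ be this arc extended by straight segments to $\theta_0-iT$ and $\theta_0+iT$, oriented upwards. For real parameters near the base point, all of $\Gamma$ lies in $\{|x|<1,|y|<1\}$. Indeed, on the two segments $\delta$ and $\delta'$ lie in a fixed closed subsector of the right half-plane and have size at least a constant times $q^{1/2}$, while the parameters perturb~\eqref{eq:neck} by $O(q)$.

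\paragraph{The Cauchy kernel.}
Let
\[ \zeta(u)=\frac\alpha2\cot\frac{\alpha u}2+\alpha\sum_{j\ge1}\frac{e^{-j\alpha T}}{\sinh j\alpha T}\sin j\alpha u, \]
continued meromorphically. This is the logarithmic derivative of the odd theta function of the lattice $2\theta\Z+2iT\Z$. It has period $2\theta$ and satisfies $\zeta(u+2iT)=\zeta(u)-i\alpha$. Put
\[ Z(v,w)=\zeta(v-w)+\zeta(v+w),\qquad I(w)=\frac1{2\pi i}\int_\Gamma f(v)Z(v,w)\,dv . \]

\begin{proposition}\label{prop:cauchy}
The function $\Phi$ continues holomorphically to $\mR$, and
\begin{equation}\label{eq:cauchy}
\Phi=I(v_a)-I(v_b)+\sum\pm f(v),
\end{equation}
where the finite sum runs over some of the points met in folding $v_a$ and $v_b$. This sum is invariant. For $(a,b)$ near $(0,0)$ the continuation is also holomorphic in $(a,b)$.
\end{proposition}

\begin{proof}
Take real parameters near the base point. Modulo $2iT$, the loop $\Gamma$ cuts $\Sigma$ into two annuli. On the left one $x$ is strictly smaller than the other root, so it has no pole, and the maximum principle gives $|x|<1$. Similarly $|y|<1$ on the right one.

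Let $\Psi$ be $F(x(v))$ on the left and $-G(y(v))$ on the right, extended to the plane by the symmetries $v\mapsto-v$ and $v\mapsto2\theta-v$. Then $\Psi$ is even, has periods $2\theta$ and $2iT$, and is holomorphic off the images of $\Gamma$. Its jump across $\Gamma$ is $F+G=f$. By the Plemelj formula $I$ has the same properties. So $\Psi-I$ is an elliptic function without poles, and it is constant. Together with~\eqref{eq:fold} and Lemma~\ref{lem:fold}, this gives~\eqref{eq:cauchy}.

As the parameters tend to the base point, $u_a$ and $u_b$ converge. The number of moves can then vary only if the limiting fold ends on an edge of $\Sigma$, and in that event the extra move leaves the formula unchanged. So one formula holds for all nearby real parameters. On $\mR$, the poles of $Z(\cdot,v_a)$ and $Z(\cdot,v_b)$ stay off $\Gamma$, by~\eqref{eq:u} and the choice of $\theta_0$. Also, $f$ is evaluated only in a small neighbourhood of $\mB$ when $R$ is large. Thus the right side of~\eqref{eq:cauchy} is holomorphic on $\mR$, and in $(a,b)$ near $(0,0)$. Finally, $M$ moves each point in the finite sum by a multiple of $2\pi$, which does not change $f$.
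\end{proof}

\subsection{Computing the Monodromy}

For $j\ge1$ write $\beta=j\alpha$. For $v$ in the neck put
\[ L_j(v)=\int_{v-\pi}^{v+\pi}f(u+\pi)\cos\beta u\,du,\qquad\text{so that}\qquad L_j'(v)=-2\sin(\pi\beta)f(v)\sin\beta v . \]
The quantity
\begin{equation}\label{eq:V}
V_j=i\left(2\sin(\pi\beta)\int_{v_-}^{v_+}f(v)\sin\beta v\,dv+L_j(v_+)-L_j(v_-)\right),
\end{equation}
with the integral taken along $\Gamma$, is therefore independent of the points $v_\pm$ on the upper and lower segments. The choice $v_\pm=\theta_0\pm iR$ shows that $V_j$ is holomorphic in $(t,c)$ near the base point, with $|V_j|\le C^j$. The choice $v_\pm=\theta_0\pm iT$ gives
\begin{equation}\label{eq:Xi}
2\sin(\pi\beta)\int_\Gamma f(v)\sin\beta v\,dv=-iV_j+2i\sinh(\beta T)\,\Xi_j,\qquad
\Xi_j=\int_{\theta_0-\pi}^{\theta_0+\pi}f(u+\pi+iT)\sin\beta u\,du,
\end{equation}
and $\Xi_j$ is invariant.

Let $\epsilon_k(a)=1$ if $a=1$ and $k$ is odd, or if $a\ne1$ and $k$ is even. Let $\epsilon_k(a)=0$ otherwise, and put
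\[ C_{jk}=\epsilon_k(a)\cos j\alpha u_a-\epsilon_k(b)\cos j\alpha u_b . \]

\begin{proposition}[Monodromy Formula]\label{prop:mono}
Suppose that $\alpha$ is not constant. On $\mR$,
\begin{equation}\label{eq:mono}
(M-1)\Phi=-\frac\alpha\pi\sum_{j,k\ge1}V_j\,C_{jk}\,\frac{e^{-2\pi ijk\alpha}-1}{\sin\pi j\alpha}\;q^{jk\alpha/2}.
\end{equation}
For real parameters near the base point, with $\psi$ as in~\eqref{eq:psi},
\begin{equation}\label{eq:escape}
V_j=2\sinh(j\alpha T)\int_0^\theta\psi(u+\pi+iT)\sin j\alpha u\,du .
\end{equation}
\end{proposition}

\begin{proof}
The quotient in~\eqref{eq:mono} is entire in $\alpha$, and the coefficient of $q^{jk\alpha/2}$ is $O(C^{jk})$. So the series is holomorphic on $\mR$. It suffices to prove both identities for real parameters with $\alpha$ irrational, since these are dense among the real parameters. By Proposition~\ref{prop:cauchy} we must compute $(M-1)I$ at $v_a$ and $v_b$.

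\emph{Points in the neck.} For real $u$ and $|\Im v|<\Re T$ we have the standard expansion
\[ Z(v,iT+u)=2\alpha\sum_{j\ge1}\frac{\sin\beta v\,\cos\beta u}{\sinh\beta T}. \]
By Fubini's theorem and~\eqref{eq:Xi}, the even $2\theta$-periodic function $u\mapsto I(iT+u)$ has mean zero and cosine coefficients
\begin{equation}\label{eq:coef}
\frac2\theta\int_0^\theta I(iT+u)\cos\beta u\,du=-\frac{\alpha V_j}{2\pi\sin(\pi\beta)\sinh\beta T}+\frac{\alpha\,\Xi_j}{\pi\sin\pi\beta}.
\end{equation}
This also holds with $T+2\pi i$ in place of $T$. The last term is invariant, and $1/\sinh\beta T=2\sum_{k\text{ odd}}q^{k\beta/2}$. Subtracting gives the terms of~\eqref{eq:mono} with $k$ odd.

\emph{Other points.} For $|\Im w|<R$ and $v\in\Gamma$,
\[ Z(v,w)=\frac{\alpha\sin\alpha v}{\cos\alpha w-\cos\alpha v}+2\alpha\sum_{j\ge1}\frac{e^{-\beta T}}{\sinh\beta T}\sin\beta v\,\cos\beta w . \]
By~\eqref{eq:Xi}, the $j$th term of the series contributes to $2\pi iI(w)$ the amount
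\begin{equation}\label{eq:jth}
\frac{\alpha\cos\beta w}{\sin\pi\beta}\left(-iV_j\frac{e^{-\beta T}}{\sinh\beta T}+2ie^{-\beta T}\,\Xi_j\right).
\end{equation}
Applying $M-1$ to the part containing $\Xi_j$ gives $4\alpha e^{-\beta T-i\pi\beta}\,\Xi_j\cos\beta w$.

The first term of $Z$ does not involve $T$. It equals $\mp i\alpha(1+2\sum_je^{\pm i\beta v}\cos\beta w)$ near the upper and lower ends of $\Gamma$, and $M$ moves these ends by $\mp2\pi$. The constants $\mp i\alpha$ give opposite contributions, by the periodicity of $f$. The $j$th exponentials contribute
\[ 2i\alpha\,e^{-\beta T-i\pi\beta}\cos\beta w\int_{\theta_0-\pi}^{\theta_0+\pi}f(u+\pi+iT)\,(e^{i\beta u}-e^{-i\beta u})\,du=-4\alpha e^{-\beta T-i\pi\beta}\,\Xi_j\cos\beta w . \]
So only the part of~\eqref{eq:jth} containing $V_j$ survives. Since $e^{-\beta T}/\sinh\beta T=2\sum_{k\ge2\text{ even}}q^{k\beta/2}$, it gives the terms of~\eqref{eq:mono} with $k$ even.

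\emph{Proof of~\eqref{eq:escape}.} Substitute $f=F+G+\psi$ in $\Xi_j$. Regarded as a function of $\theta_0$, the part coming from $F$ vanishes at $\theta_0=0$ by parity, and has derivative $2\sin(\pi\beta)F(x(iT+\theta_0))\cos\beta\theta_0$. The part coming from $G$ has the analogous derivative, and it vanishes at $\theta_0=\theta$ because $\sin\beta u$ is odd about $\theta$. Together they equal $2\sin(\pi\beta)\int_0^\theta\Psi(iT+u)\cos\beta u\,du$. Here $\Psi$ can be replaced by $I$, since the two differ by a constant.

The function $\psi$ vanishes unless the tilted walk has positive drift in both planar coordinates, that is, unless neither $x$ nor $y$ is small. By Lemma~\ref{lem:curve}(a) this restricts $u$ to $(0,\theta)$. Using~\eqref{eq:coef} we obtain
\[ \Xi_j=\int_0^\theta\psi(u+\pi+iT)\sin\beta u\,du-\frac{V_j}{2\sinh\beta T}+\Xi_j, \]
which is~\eqref{eq:escape}.
\end{proof}

\begin{lemma}\label{lem:V}
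In the symmetric case, if $\alpha$ is not constant then $V_1>0$ at the base point.
\end{lemma}

\begin{proof}
Everything above applies to quadrant walks started at $p=(p_1,p_2)$, for which $f=x^{p_1+1}y^{p_2+1}$. Let $V(p)$ be the corresponding value of $V_1$ at the base point. The factor $\sin\alpha u$ in~\eqref{eq:escape} is positive. So the Markov property gives $V(\mathbf 0)\ge w\,V(p)$ whenever a quadrant walk of weight $w$ leads from the origin to $p$. By~\eqref{A}, some $p$ with $p_1,p_2\ge1$ can be reached, and then so can $Np$. It suffices to show that $V(Np)>0$ for large $N$.

Use~\eqref{eq:V} at the base point with $v_\pm=\theta_0\pm i\log N$. On the compact part of $\Gamma$, the function $f$ is exponentially small in $N$. On the upper segment put $v=u+i\log N$. By~\eqref{eq:neck}, $f$ tends to $\exp(-\xi e^{iu})$, where $\xi=p_1\kappa_1+p_2\kappa_2e^{-i\theta_*}$. Along that segment $|f|\le\exp(-\epsilon|e^{iu}|)$ for some $\epsilon>0$, so dominated convergence applies. The upper part of the bracket in~\eqref{eq:V} is therefore asymptotic to
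\[ \frac{N^{\alpha_*}}2\int\exp(\xi e^{iu})\,e^{-i\alpha_*u}\,du=\frac{\pi N^{\alpha_*}\xi^{\alpha_*}}{\alpha_*!}. \]
The path here runs from $\theta_0-\pi-i\infty$ through $\theta_0-\pi$ and $\theta_0+\pi$ to $\theta_0+\pi-i\infty$. The evaluation is Hankel's formula, with $\alpha_*!$ the value of the gamma function at $\alpha_*+1$. The lower part is minus the complex conjugate of the upper part. Hence $V(Np)\sim-2\pi N^{\alpha_*}\Im(\xi^{\alpha_*})/\alpha_*!$, which is positive because $-\theta_*<\arg\xi<0$.
\end{proof}

\section{Proofs of the Classification Theorems}\label{sec:proofs}

\subsection{Models with Fast Coordinates}

\begin{proof}[Proof of Theorem~\ref{thm:fast}]
By Lemma~\ref{lem:group}, $\alpha$ is not constant. Suppose that $W$ is D-finite. Then $K(a,b)W=f(a,b)-\Phi$ satisfies a linear differential equation with polynomial coefficients, and so do its continuations. The solutions near $t=1$ form a finite-dimensional space on which $M$ acts, and $f(a,b)$ is invariant. So there is a nonzero polynomial $\Pi$ with $\Pi(M)(M-1)\Phi=0$.

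Collect the terms of~\eqref{eq:mono} with $jk=N$, and write $(M-1)\Phi=\sum_{N\ge1}g_Nq^{N\alpha/2}$. Each $g_N$ is invariant and is $O(C^N)$. Applying $M^n\Pi(M)$ gives
\begin{equation}\label{eq:ap}
\sum_{N\ge1}g_N\,q^{N\alpha/2}\,\Pi(e^{-2\pi iN\alpha})\,e^{-2\pi iN\alpha n}=0\qquad(n\ge0).
\end{equation}
At first this holds for $t$ close to $1$ in terms of $n$. But $\alpha$ is real for real $t$, so the left side converges and is real-analytic on an interval $(t_0,1)$ that does not depend on $n$. Hence~\eqref{eq:ap} holds on this whole interval.

For all but countably many $t$, the numbers $e^{-2\pi iN\alpha}$ are distinct and are not roots of $\Pi$. For such $t$, multiply~\eqref{eq:ap} by $e^{2\pi iN'\alpha n}$ and average over $n$. This gives $g_{N'}(t)=0$. So every $g_N$ vanishes identically.

Let $k=1$ if $a=1$ or $b=1$, and let $k=2$ otherwise. Only the pair $(1,k)$ contributes to $g_k$, so $V_1C_{1k}=0$. For $t$ near $1$ and $0<u<\theta$, the tilted walk in~\eqref{eq:escape} has positive drift in the two planar coordinates. By Lemma~\ref{lem:source} it also has positive drift in the others. It can reach points with all coordinates arbitrarily large, so by the law of large numbers it stays in the orthant with positive probability. Thus $V_1>0$, and $C_{1k}$ vanishes identically.

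This means that $\cos\alpha u_a=\cos\alpha u_b$, or $\cos\alpha u_a=0$, or $\cos\alpha u_b=0$. Modulo $iT\Z$, one of
\[ v_a\pm(v_b-\theta),\qquad 2v_a,\qquad 2(v_b-\theta) \]
is then a fixed odd multiple of $\theta$ on an interval of values of $t$.

We read this relation in the Jacobian of the kernel curve over $\C(t)$. Let $\Theta$ be the class of a fibre of $y$ minus a fibre of $x$. Let $\mathcal D_a$ be twice the point $v_a$ minus a fibre of $x$, and let $\mathcal D_b$ be twice the point $v_b$ minus a fibre of $y$. These classes have coordinates $2\theta$, $2v_a$ and $2(v_b-\theta)$. So
\[ n_1\mathcal D_a+n_2\mathcal D_b=n_3\Theta \]
for some integers with $n_3$ odd. This is an algebraic relation valid for infinitely many $t$, so it holds over the algebraic closure of $\C(t)$.

The class $\Theta$ is defined over $\C(t)$. The two points with $x=a$ are conjugate over $\C(t)$, because $y\mapsto P(a,y)$ has degree two, and they give opposite classes $\mathcal D_a$. The same is true for $\mathcal D_b$. Summing the relation over its Galois conjugates shows that $\Theta$ is torsion. Then the group of $P$ is finite, which is a contradiction.
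\end{proof}

\subsection{Models with Two Asymmetric Axes}

We now work in the symmetric case. For $l\ge3$ the involution $\varphi_l$ is $z_l\mapsto\oz_l$, and it commutes with all the others. So by Lemma~\ref{lem:group} the group of $S$ is finite exactly when $\alpha$ is constant. The positive direction of Theorem~\ref{thm:sym} is a version with parameters of the finite group theorem of~\cite{DER24}.

\begin{proposition}\label{prop:finite}
If $\alpha$ is constant, then the complete generating function is D-finite.
\end{proposition}

\begin{proof}
Apply~\eqref{eq:cauchy} with $f=xy$ and with $(a,b)$ variable near $(0,0)$. The finite sum is algebraic in $(a,b,t,c)$. Comparing poles and using oddness,
\[ \big(Z(v,v_a)-Z(v,v_b)\big)\,dv=d\log\frac{\wp(v)-\wp(v_a)}{\wp(v)-\wp(v_b)}, \]
where $\wp$ has periods $2\theta$ and $2iT$. Since $\theta/\pi$ is rational, the quotient is a rational function on a finite unramified cover of the kernel curve. Its divisor lies over the finite orbits of the points with $x=a$ or $y=b$, so it depends algebraically on $(a,b,t,c)$. The loop $\Gamma$ is closed on this cover.

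Thus $I(v_a)-I(v_b)$ is a period of an algebraic family of meromorphic differentials, and it satisfies a Picard--Fuchs equation in each parameter. By~\eqref{eq:kernel}, $Q$ is D-finite in $(x,y,t,c)$. By the reflection principle, the complete generating function is the part of
\[ Q\Big(x,y;t,\frac{\bz+\overline{\bz}}2\Big)\prod_{l\ge3}(1-\oz_l^{\,2}) \]
with nonnegative exponents in $\bz$. It is D-finite by Lipshitz's closure properties~\cite{Li89}.
\end{proof}

By specialization, (ii) implies (iii) and (iv). It remains to show that if $\alpha$ is not constant, then $E$ is not D-finite, and $W$ is not D-finite when $a,b\le1$. We treat both series at once. Let $\widehat Q$ denote $Q(a,b)$ when studying $W$, and $Q(0,0)$ when studying $E$. Put
\[ Y_{jk}=q^{jk\alpha/2}\,\frac{C_{jk}}{K(a,b)}\quad\text{for }W,\qquad\qquad
Y_{jk}=q^{jk\alpha/2}\,\frac{[a^\iota b^0]\,C_{jk}}{[x^\iota y^0]\,K}\quad\text{for }E, \]
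where $\iota\in\{0,1,2\}$ is the order of vanishing of $K(x,0)$ at $x=0$. Note that $[x^\iota y^0](KQ)=Q(0,0)\,[x^\iota y^0]K$. For every polynomial $\Pi$ with $\Pi(1)=0$, equations~\eqref{eq:kernel} and~\eqref{eq:mono} give
\begin{equation}\label{eq:PiQ}
\Pi(M)\widehat Q=\frac\alpha\pi\sum_{j,k\ge1}V_j\,\frac{\Pi(e^{-2\pi ijk\alpha})}{\sin\pi j\alpha}\,Y_{jk}.
\end{equation}
Let $k_0=1$ if we study $W$ and $a=1$ or $b=1$, and let $k_0=2$ otherwise. The only nonzero term with $jk\le k_0$ is then $(j,k)=(1,k_0)$. Let $\nu=1$ if we study $W$ and $a=b=1$, and let $\nu=0$ otherwise.

The next lemma frees the exponent from the other parameters. It will control the terms in which $\sin\pi j\alpha$ vanishes at the base point.

\begin{lemma}\label{lem:Y}
There are functions $Y_{jk}(A)$, holomorphic on $\mR$ and in a variable $A$ near $\alpha_*$, which equal $Y_{jk}$ at $A=\alpha$ and have the following properties.
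\begin{enumerate}
\item[(a)] $Y_{jk}(A)$ and $\partial_AY_{jk}(A)$ are $O\big(|q|^{jk\Re A/2-\nu}\,|\log q|\big)$.
\item[(b)] If $j\alpha_*\in\Z$, then $Y_{jk}(\alpha_*)$ is holomorphic in $(t,c)$ on a full neighbourhood of the base point.
\item[(c)] $Y_{1k_0}(A)=Y^{0}(A)+Y^{1}(A)$, where
\[ Y^{0}(A)=U\,q^{A/2-\nu}\cos\tfrac{\pi A}2\quad\text{if }k_0=1,\qquad\qquad Y^{0}(A)=U\,q^{A}\quad\text{if }k_0=2, \]
and $U(t,c,A)$ is holomorphic and nonzero at $(1,\one,\alpha_*)$. The remainder $Y^{1}$ satisfies (b), and it satisfies (a) with an extra factor $|q|^{1/2}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Replace $q^{jk\alpha/2}$ by $q^{jkA/2}$. If $a\ne1$, then $\cos j\alpha u_a$ is holomorphic near the base point and we leave it unchanged; likewise if $b\ne1$. If $a=1$, replace $\cos j\alpha u_a$ by $\cos jAu_a$. If $b=1$, put $u_b'=\theta-u_b$ and replace $\cos j\alpha u_b$ by $(-1)^j\cos jAu_b'$. For an integer $n\ge0$, the function $q^{n/2}\cos nu_a$ is a polynomial in $\delta_a$ and $q$, and similarly for $u_b'$. When $\nu=0$ the denominator of $Y_{jk}$ is nonzero at the base point, so (a) and (b) follow.

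Now let $a=b=1$, and put
\[ \Delta_\theta(\delta,\delta')=\delta^2+\delta'^2-2\delta\delta'\cos\theta-4q\sin^2\theta . \]
In the local coordinates $(\delta,\delta',t,c)$, the necks fill a dense part of the smooth hypersurface $\Delta_\theta=0$, so $K$ vanishes on it. Both $K$ and $\Delta_\theta$ have nonzero derivative in $t$. Hence $K(1,1)$ is a holomorphic unit times $\Delta_\theta(\delta_a,\delta_b)$. We keep the unit and replace $\Delta_\theta$ by $\Delta_{\pi/A}$. On $\mR$ the latter is $-4q\sin^2(\pi/A)(1+O(q))$, which gives (a). Suppose that $n=j\alpha_*$ is an integer, and regard $q^{n/2}(\cos nu_a-(-1)^j\cos nu_b')$ as a polynomial in independent variables $\delta_a,\delta_b,q$. It vanishes when $u_a+u_b'=\pi/\alpha_*$. This condition parametrizes a dense subset of the irreducible quadric $\Delta_{\pi/\alpha_*}=0$. So the polynomial is divisible by $\Delta_{\pi/\alpha_*}$, which gives (b).

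When $k_0=1$, part (c) follows from~\eqref{eq:u}. The term $Y^0$ satisfies (b) because $\alpha_*>1$ and the cosine vanishes at odd integers. When $k_0=2$ we take $Y^1=0$, and we must check that $U\ne0$ at the base point.

For $W$ with $0<a,b<1$, we claim that $\cos\alpha u_a>\cos\alpha u_b$. If $a>x_1$, then $u_a$ is imaginary and $\cos\alpha u_a>1$. Otherwise $u_a$ is real and $x>0$ on $[0,u_a]$. Similarly, either $\cos\alpha u_b<-1$, or $u_b$ is real and $y>0$ on $[u_b,\theta]$. The claim is clear unless both are real. In that case the two intervals are disjoint, since the only positive point of the curve is $(1,1)$ and it is not attained. Thus $0\le u_a<u_b\le\theta$, and the claim follows.

For $E$, let $v$ and $v'$ be the values of $u_a$ and $u_b$ at $a=b=0$. A zero root is small, so both lie in $\Sigma$. The function $\cos\alpha v$ is injective on $\Sigma$, except that it identifies conjugate points of each edge. Conjugate points of the left edge share their $x$, and those of the right edge share their $y$. So $\cos\alpha v=\cos\alpha v'$ only if $(0,0)$ lies on the curve, and this settles the case $\iota=0$. If $\iota\ge1$, then $v$ is the point $(0,0)$, and $v=\theta$ exactly when $\iota=2$. As a function of $x$, the only critical point of $\cos\alpha v$ on $\Sigma$ is $v=\theta$, and it is nondegenerate. So the coefficient of $a^\iota$ is nonzero in these cases too.
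\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{thm:sym}]
Suppose that $\alpha$ is not constant and that the series under study, $W$ or $E$, is D-finite.

\emph{Step 1: localization.} Since $\mS$ generates $\Z^d$, the only solution of $S=1$ on the unit torus is $\one$. Let $c\in[-1,1]^m$ be bounded away from $\one$. Then $\Re(1-tP_c)$ has a positive lower bound on a torus $|x|=|y|=1+\epsilon$, for $t$ in a complex neighbourhood of $[0,1]$. So the compression of multiplication by $1-tP_c$ to the Hardy space of this torus is invertible, and $Q$ is its inverse applied to $1$. These $c$ therefore contribute to~\eqref{eq:sine} a function holomorphic near $[0,1]$.

Near $c=\one$ write $\one-c=r\omega$, with $\omega$ in the simplex $\{\omega_l\ge0,\ \sum\lambda_l\omega_l=1\}$. The rest of the integral has the form
\begin{equation}\label{eq:local}
\int\!\!\int_0^{r_0}r^{\mu-1}g(r,\omega)\,\widehat Q\,dr\,d\varpi(\omega).
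\end{equation}
Here $\mu=m/2$ for $W$ and $\mu=3m/2$ for $E$. The function $g$ is holomorphic in $r$ with $g(0,\omega)=1$, and $\varpi$ is a finite positive measure with full support. By~\eqref{eq:q}, $q=\kappa\eta+O(|1-t|^2+|r|^2)$, where $\eta=1-t+r$.

\emph{Step 2: the jump across $t>1$.} Let $1-t=\tau e^{i\phi}$, with $\tau>0$ small and $|\phi|\le\pi$. Deform the inner path in~\eqref{eq:local} so that $\eta$ first follows the circle $|\eta|=\tau$ from argument $\phi$ to argument $0$, and then goes straight to $1-t+r_0$. On this path $|\eta|$ is at least a constant times $\tau+|r|$. So the path stays in a fixed $\mR_\Lambda$ if $r_0$ is small, and it gives the analytic continuation of~\eqref{eq:local}. The values at $\phi=-\pi$ and $\phi=\pi$ differ by $J[\widehat Q]$, where
\[ J[Y]=\int\!\!\oint r^{\mu-1}g(r,\omega)\,Y\,dr\,d\varpi(\omega),\qquad t=1+\tau,\quad r=\tau(1+e^{is}),\quad-\pi<s<\pi . \]
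On this circle $|q|\asymp\tau$. By Cauchy's theorem,
\begin{equation}\label{eq:kill}
J[Y]=0\quad\text{whenever $Y$ is holomorphic in $(t,c)$ near the base point.}
\end{equation}

The function $J[\widehat Q]$ solves the differential equation of our series. The formula defining it continues it in $\arg\tau$. Two clockwise turns of $\tau$ replace $\widehat Q$ by $M\widehat Q$, and they fix $r^{\mu-1}$ because $2\mu\in\Z$. So there is a nonzero polynomial $\Pi_0$, which we may take to vanish at $1$, such that
\begin{equation}\label{eq:zero}
J[\Pi(M)\widehat Q]=0\quad\text{for every multiple $\Pi$ of $\Pi_0$ and all small $\tau$.}
\end{equation}

\emph{Step 3: the choice of $\Pi$.} Let $\chi=\alpha-\alpha_*$. Let $h$ be its lowest homogeneous part in the variables $(1-t,\one-c)$. This is a nonzero real polynomial of some degree $\sigma\ge1$. Fix an even integer $\ell\ge\deg\Pi_0$, and put
\[ \gamma=k_0\alpha_*/2-\nu>-1,\qquad\qquad \mathcal E=\tau^{\mu+\ell\sigma+\gamma}. \]
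Choose an integer $N_1>2\ell\sigma+4$. Then choose a multiple $\Pi$ of $\Pi_0$ that vanishes to order exactly $\ell$ at each of the points $e^{-2\pi iN\alpha_*}$ with $1\le N\le N_1$. For these $N$, the function $\Pi(e^{-2\pi iN\alpha})$ is $\chi^\ell$ times a holomorphic unit. We apply $J$ to~\eqref{eq:PiQ} and show that the result has exact order $\mathcal E$.

\emph{Step 4: the error terms.} On the circle $\chi=O(\tau^\sigma)$, so $q^{\chi}\to1$. The terms with $jk>N_1$ are dominated by a geometric series and contribute $o(\mathcal E)$. A term with $jk\le N_1$ is a holomorphic function times $\chi^\ell\,Y_{jk}(\alpha)/\sin\pi j\alpha$. We claim that it contributes
\begin{equation}\label{eq:err}
O\big(\tau^{\mu+\ell\sigma+jk\alpha_*/2-\nu}\,|\log\tau|\big).
\end{equation}
If $j\alpha_*\notin\Z$, this follows from Lemma~\ref{lem:Y}(a). If $j\alpha_*\in\Z$, then $\chi^\ell/\sin\pi j\alpha$ is holomorphic and is $O(\chi^{\ell-1})$. By Lemma~\ref{lem:Y}(b) and~\eqref{eq:kill} we may replace $Y_{jk}(\alpha)$ by $Y_{jk}(\alpha)-Y_{jk}(\alpha_*)$. The bound on $\partial_AY_{jk}$ then restores the missing factor $\chi$, which proves~\eqref{eq:err}.

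So every term with $jk>k_0$ contributes $o(\mathcal E)$. By the same argument and Lemma~\ref{lem:Y}(c), so does $Y^1$.

\emph{Step 5: the main term.} Only $Y^0$ remains. As a function of $r$, the quantity $q$ has one zero $r_1=\tau+O(\tau^2)$ inside the circle. This zero is real, and $q<0$ on $[0,r_1)$. Since $\gamma>-1$, we can collapse the circle onto $[0,r_1]$. A power $q^{A'}$ is then replaced by $-2i\sin(\pi A')|q|^{A'}$. The trigonometric factors combine to
\[ \frac{\sin\pi(\alpha/2-\nu)\,\cos(\pi\alpha/2)}{\sin\pi\alpha}=\pm\frac12\quad\text{if }k_0=1,\qquad\qquad\frac{\sin\pi\alpha}{\sin\pi\alpha}=1\quad\text{if }k_0=2 . \]
Apart from $\chi^\ell$, the other holomorphic factors are nonzero at the base point, by Lemmas~\ref{lem:V} and~\ref{lem:Y}(c). Substituting $r=r_1s$ gives
\[ J[\Pi(M)\widehat Q]=C\,\mathcal E\left(\int\!\!\int_0^1s^{\mu-1}(1-s)^{\gamma}\,h(-1,s\omega)^\ell\,ds\,d\varpi(\omega)+o(1)\right),\qquad C\ne0 . \]
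The positive multiples of the points $(-1,s\omega)$ fill a cone with nonempty interior, so $h$ does not vanish at all of them. As $h$ is real and $\ell$ is even, the integral is positive. This contradicts~\eqref{eq:zero}.
\end{proof}

\section{Conclusion}

For models with two asymmetric axes, Theorem~\ref{thm:sym} shows that the group alone decides whether the excursions are P-recursive. It also decides this for the total number of walks at zero drift, the regime studied in~\cite{KM24}. When the group is infinite, no representation of these sequences as rational diagonals exists, whether or not it comes from the kernel method. Theorem~\ref{thm:fast} gives the same obstruction for models with no symmetry, including models whose leading asymptotics are purely exponential.

We have not proved that an infinite group rules out a P-recursive counting sequence for every orthant model. Our argument needs a singularity that is governed by two asymmetric coordinates and can be reached by controlled continuation. This leaves out models in which three asymmetric coordinates are constrained at once. It also leaves out models where other walls produce singularities before $t=1/\rho$, and the total counts in Theorem~\ref{thm:sym} when $x_*<1$ or $y_*<1$. An analogue of Proposition~\ref{prop:mono} for a three-dimensional corner would be the natural next step.

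\end{document}
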